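\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

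\title{Uniform Paradoxes of Affine and Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group with finite symmetric generating set $S\ni1$ act by affine or projective transformations in dimension $d$, over any field. We prove that if the action is non-amenable, then it has a paradoxical decomposition by elements of $S^{N}$, where $N$ depends only on $d$. For $d\notin\{1,3,5\}$ the decomposition has $\lfloor d/2\rfloor+3$ pieces, which is optimal; in the other three dimensions we use one more piece. The case $d=2$ extends Pham's uniform Tits alternative for $\SL(2,\Z)\ltimes\Z^2$ to all affine and projective planes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Paradoxical Decompositions}

An action $\Gamma\curvearrowright X$ is \emph{amenable} if it preserves a finitely additive probability measure defined on all subsets of $X$. Given $S\subseteq\Gamma$, we call $X$ \emph{$(S,p)$-paradoxical} if there are disjoint subsets $A_1,\dots,A_p\subseteq X$, elements $g_1,\dots,g_p\in S$ and an index $q$ with
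\[
X=\bigcup_{i\leq q}g_iA_i=\bigcup_{i>q}g_iA_i .
\]
By Tarski's theorem, every non-amenable action is $(\Gamma,p)$-paradoxical for some $p$. The least such $p$ is the \emph{Tarski number} of the action. It is at least $4$, with equality exactly when $\Gamma$ contains a free group $\mathrm F_2$ whose action is \emph{locally commutative}, that is, has abelian stabilizers \cite[Chapter 5]{TW}. Containing a free group is not enough to bound it: Golan \cite{Golan} showed that every $p\geq4$ is the Tarski number of an action of a free group.

\subsection{Uniformity for Linear Groups}

Throughout, $S$ is a finite symmetric set containing $1$. Breuillard and Gelander \cite{BG08}, and then Breuillard \cite{B08}, made the Tits alternative \cite{Tits} uniform: if $S\subset\GL(d,K)$ generates a group which is not virtually solvable, then $S^N$ contains free generators of $\mathrm F_2$. In \cite{B08}, $N$ depends on $d$ alone. This controls the action of a linear group on itself, but not its actions with large stabilizers.

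Pham \cite{Pham} treated one such action, that of $\SA(2,\Z)=\SL(2,\Z)\ltimes\Z^2$ on the plane. He found an absolute $N$ such that, if $\la S\ra\leq\SA(2,\Z)$ is not virtually solvable and fixes no point, then $S^N$ contains free generators of a group acting locally commutatively on $\R^2$. His proof quantifies a ping-pong argument of Breuillard, Green, Guralnick and Tao \cite[Appendix C]{BGGT}, and relies on the integrality of the entries.

More recently, Becker and Breuillard \cite{BB} obtained, over every field, a uniform spectral gap for $\ell^2(\Gamma/H)$ when $\Gamma$ is Zariski dense in a connected semisimple group and $H$ is not. Their method does not produce free subgroups or decompositions with few pieces. They defer perfect groups and affine actions to an announced sequel. These results suggest the following question.

\begin{problem}\label{prob}
Is every non-amenable affine or projective action $(S^N,p)$-paradoxical, with $N$ and $p$ depending only on the dimension? If so, what is the least possible $p$?
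\end{problem}

\subsection{Main Results}

Set
\[
p(d)=\lfloor d/2\rfloor+3\quad\text{for }d\notin\{1,3,5\},\qquad p(1)=4,\quad p(3)=5,\quad p(5)=6 .
\]
We regard $K^d$ as a subset of $\P^d(K)$ and $\Aff(K^d)$ as a subgroup of $\GL(d+1,K)$, so the next theorem includes all affine actions.

\begin{theorem}[Main Theorem]\label{main}
For every $d\geq1$ there is $N=N(d)$ with the following property. Let $K$ be a field, $S\subset\GL(d+1,K)$ a finite symmetric set containing $1$, $\Gamma=\la S\ra$, and $X\subseteq\P^d(K)$ a non-empty $\Gamma$-invariant set. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the action $\Gamma\curvearrowright X$ is non-amenable;
\item there is no $x\in X$ such that $\Gamma$ acts on the linear span of $\Gamma x$ through a virtually solvable group;
\item $X$ is $(S^N,p(d))$-paradoxical.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
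For every $d\geq2$ there is a finitely generated subgroup of $\Aff(\R^d)$ whose action on $\R^d$ is non-amenable and has Tarski number at least $\lfloor d/2\rfloor+3$.
\end{theorem}

Thus the first question in Problem \ref{prob} has a positive answer, and the least $p$ is $p(d)$ for every $d\neq3,5$. For $d=3$ and $d=5$ our two bounds differ by one, and we do not know which is correct. Our proof gives no explicit value of $N(d)$.

For $d=2$, Theorem \ref{main} yields the following extension of \cite[Theorem 1.1]{Pham}, which is the case $K=\R$, $S\subset\SA(2,\Z)$.

\begin{corollary}[Locally commutative pairs]\label{plane}
There is an absolute $N$ such that for every field $K$ and every finite symmetric $S\subset\GL(3,K)$ containing $1$, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\la S\ra$ is virtually solvable;
\item $\la S\ra$ fixes a point of $\P^2(\overline K)$;
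\item $S^N$ contains free generators of a group $\mathrm F_2$ acting locally commutatively on $\P^2(\overline K)$.
\end{enumerate}
If $S\subset\Aff(K^2)$, then (b) may be replaced by: $\la S\ra$ fixes a point of $K^2$.
\end{corollary}

By Theorem \ref{sharp}, a non-amenable affine action in dimension $d\geq4$ need not admit any locally commutative $\mathrm F_2$. The spectral consequences nevertheless persist in all dimensions.

\begin{corollary}[Uniform Kazhdan constants]\label{kazhdan}
For every $d$ there is $\epsilon>0$ such that, under the equivalent conditions of Theorem \ref{main},
\[
\max_{s\in S}\,\sup_{A\subseteq X}|\mu(sA)-\mu(A)|\geq2\epsilon
\qquad\text{and}\qquad
\max_{s\in S}\|s\xi-\xi\|\geq\epsilon
\]
for all finitely additive probability measures $\mu$ on the subsets of $X$ and all unit vectors $\xi\in\ell^2(X)$.
\end{corollary}

When the Zariski closure of $\Gamma$ is connected and semisimple, the second inequality is due to Becker and Breuillard \cite{BB}. In general it is a statement of the kind announced for their sequel.

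\subsection{Outline of the Article}

Section \ref{sec:prelim} recalls the tools and deduces the corollaries. By Hall's marriage theorem, the obstruction to a paradoxical decomposition is a finite graph drawn in $X$. In Section \ref{sec:pp} we use ping-pong to turn such a graph into a linear system over the residue field of an ultraproduct, and we show that this system has no solution for generic players. Section \ref{sec:proof} constructs the ping-pong tables and proves Theorem \ref{main}. Section \ref{sec:sharp} proves Theorem \ref{sharp}.

Several ideas are borrowed. The use of Hall's theorem for Tarski numbers follows \cite{CGH,EGS,Golan}. Ping-pong with overlapping repelling sets appears in \cite{BGGT,Pham} and, with non-proximal players, in \cite{BB}. The choice of a place by averaging against the height comes from \cite{B08,BB}.

\section{Notations and Preliminaries}\label{sec:prelim}

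\subsection{Small Modules}

A finite-dimensional $\Gamma$-module is \emph{small} if $\Gamma$ acts on it through a virtually solvable group. Submodules, quotients and extensions of small modules are small. Hence for $\Gamma\leq\GL(d+1,K)$ there is a largest small submodule $R(\Gamma)\subseteq K^{d+1}$. Condition (ii) of Theorem \ref{main} says that $X\cap\P(R(\Gamma))=\emptyset$. It is not affected by extending $K$.

\subsection{Theorems of Breuillard and Shirshov}

For a finite set $\Sigma$ of matrices over a field with a place $v$, let $R_v(\Sigma)=\lim_m\max_{g\in\Sigma^m}\|g\|_v^{1/m}$ be its joint spectral radius. For a submultiplicative norm this limit is an infimum. Over a number field $F$, we let $|\cdot|_v$ extend a standard absolute value of $\Q$, and we put $m_v=[F_v:\Q_v]/[F:\Q]$.

\begin{theorem}[Strong Tits alternative, {\cite[Theorem 1.1]{B08}}]\label{tits}
For every $e$ there is $N_0$ such that, for every field $K$ and every finite symmetric $\Sigma\subset\GL(e,K)$ containing $1$, either $\la\Sigma\ra$ is virtually solvable or $\Sigma^{N_0}$ contains free generators of $\mathrm F_2$.
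\end{theorem}

\begin{theorem}[Height gap, {\cite[Theorem 1.1]{B11}}]\label{gap}
For every $e$ there is $\epsilon_0>0$ such that $\sum_vm_v\log^+R_v(\Sigma)>\epsilon_0$ whenever $F$ is a number field and $\Sigma\subset\SL(e,F)$ is a finite set generating a group which is not virtually solvable.
\end{theorem}

The following is a special case of Shirshov's theorem \cite[\S4.2]{Rowen}.

\begin{theorem}\label{shirshov}
Let $C$ be a subring of a field $K$, and let $\Lambda\leq\GL(e,K)$ be finitely generated. If all characteristic polynomials of elements of $\Lambda$ have coefficients in $C$, then the $C$-span $C[\Lambda]$ of $\Lambda$ is a finitely generated $C$-module.
\end{theorem}

\subsection{Hall's Condition}

Let $T_1,T_2$ be finite families in a group acting on $X$. The set $X$ has a paradoxical decomposition whose two families of elements are $T_1^{-1}$ and $T_2^{-1}$ if and only if there is an injection $X\times\{1,2\}\to X$ sending each $(x,i)$ into $T_ix$. By the Hall--Rado theorem, this is equivalent to
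\begin{equation}\label{hall}
|T_1Y_1\cup T_2Y_2|\geq|Y_1|+|Y_2|\qquad\text{for all finite }Y_1,Y_2\subseteq X;
\end{equation}
see \cite{CGH,EGS}. The condition can be checked orbit by orbit. It is inherited by any set mapping equivariantly to $X$, since decompositions pull back. It is unchanged when $T_i$ is multiplied on the right by a group element, so we may always arrange that $1$ belongs to both families. If $X\neq\emptyset$, it forces $|T_1|,|T_2|\geq2$.

\subsection{Proofs of Corollaries \ref{plane} and \ref{kazhdan}}

\begin{proof}[Proof of Corollary \ref{plane}]
Work over $\overline K$. If $R(\la S\ra)$ has dimension at least $2$, then (a) holds. If it is a line, then (b) holds. Otherwise Theorem \ref{main} gives \eqref{hall} on $\P^2(\overline K)$ with $T_1=\{1,a\}$, $T_2=\{1,b\}$ and $a,b\in S^{2N(2)}$. Let $\mathrm F_2$ act through $a$ and $b$. Then \eqref{hall} says that every finite set of edges of the Schreier graph has at least as many endpoints as edges, so all stabilizers are cyclic. The kernel of the action is a cyclic normal subgroup of $\mathrm F_2$, hence trivial. This is (c).

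An affine group fixing a point at infinity is solvable. One fixing a point of $\overline K^2$ fixes a point of $K^2$, as the equations are linear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kazhdan}]
We argue as in \cite{Pham}. For a decomposition as in (iii), $\sum_i(\mu(g_iA_i)-\mu(A_i))\geq1$. Some term is at least $1/p(d)$, and telescoping gives the first bound with $2\epsilon=1/(p(d)N(d))$. For the second, take $\mu=|\xi|^2$ and use $\||s\xi|^2-|\xi|^2\|_1\leq2\|s\xi-\xi\|$.
\end{proof}

\section{Ping-Pong Lemmas}\label{sec:pp}

\subsection{Ping-Pong Tables}

Fix a non-principal ultrafilter $\omega$ on $\N$; ``almost all $n$'' refers to $\omega$. Let $K_n$ be algebraically closed fields with ultraproduct $K_*$. We write $x_n$ for the components of an object $x$ over $K_*$.

For a finitely generated $\Lambda\leq\GL(d+1,K_*)$, let $\Lambda_n$ be the group generated by the components of a finite generating set, and let $\Lambda_*$ be the ultraproduct of the $\Lambda_n$. We use {\L}o\'s's theorem freely. For instance, $\Lambda_*$ lies in the Zariski closure of $\Lambda$. A $\Lambda$-subquotient $W$ of $K_*^{d+1}$ is an ultraproduct of $\Lambda_n$-subquotients $W_n$, and it is simple if and only if almost all $W_n$ are.

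Given absolute values $|\cdot|_n$ on the $K_n$, put
\[
|x|_{(j)}=\lim_\omega|x_n|_n^{1/n^j}\in[0,\infty],\qquad x\in K_*,\quad j=0,1,2.
\]
For $j\geq1$ this satisfies the ultrametric inequality. Thus $\cO=\{|x|_{(2)}\leq1\}$ is a valuation ring of $K_*$, with maximal ideal $\fm=\{|x|_{(2)}<1\}$ and algebraically closed residue field $\Bbbk$.

A \emph{lattice} $\cL\subset W$ is the $\cO$-span of a basis, and a bar denotes reduction to $\bar W=\cL/\fm\cL$. Finitely generated torsion-free $\cO$-modules are free. So each subspace $E\subseteq W$ meets $\cL$ in a direct summand, whose reduction $\bar E$ has the same dimension as $E$. In particular a point $x\in\P(W)$ reduces to a line $\bar x\subseteq\bar W$.

\begin{definition}\label{table}
Let $W\neq0$ be a $\Lambda$-subquotient of $K_*^{d+1}$, $V\subseteq W$ a submodule, and $c\in\Lambda_*$. A \emph{table} for $(\Lambda,c)$ on $(W,V)$ consists of absolute values $|\cdot|_n$ and a $\Lambda$-invariant lattice $\cL=\cL_+\oplus\cL_0\oplus\cL_-$ in $W$, with reduction $\bar W=A\oplus M\oplus A'$, such that:
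\begin{enumerate}[label=(T\arabic*)]
\item $c^{-1}\cL_+\subseteq\fm\cL_+$, $c\cL_0=\cL_0$ and $c\cL_-\subseteq\fm\cL_-$.
\item The Zariski closure $G$ of the image of $\Lambda$ in $\GL(\bar W)$ is connected. It has a cocharacter $\chi$ whose positive, zero and negative weight spaces sum to $A$, $M$ and $A'$ respectively, and an element $w$ with $w\chi w^{-1}=\chi^{-1}$.
\item $B=A\oplus M$ contains no non-zero $G$-submodule.
\item $\bar V$ is a simple $G$-module containing $A\oplus A'$. The automorphism $\phi$ of $M$ induced by $c$ preserves every $Z$-submodule, where $Z$ is the centralizer of $\chi$ in $G$.
\item Every element of $\Lambda_*$ acts on $W/V$ as an element of $\cO[\Lambda]$.
\end{enumerate}
\end{definition}

We fix a table for the rest of this section. Conditions (T4) and (T5) matter only in \S\ref{sec:odd}. The element $w$ exchanges $A$ and $A'$, preserves $M$ and normalizes $Z$, and $w^2\in Z$. Put $B'=wB$ and $\psi=\phi\circ w|_M$.

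\subsection{Frames in General Position}

Let $\cQ$ be a finite oriented graph. Each edge $e$ has an initial half-edge $e^-$ and a terminal half-edge $e^+$. To each half-edge $\eta$ we attach a \emph{frame} $u_\eta\in G$, and we put
\[
A_\eta=u_\eta A,\qquad B_\eta=u_\eta B,\qquad \pi_\eta:B_\eta\to M,
\]
where $\pi_\eta(x)$ is the $M$-component of $u_\eta^{-1}x$.

A property holds for \emph{generic} frames if it holds on a dense Zariski open set. All properties considered below are constructible. To prove that one holds generically, we may therefore choose the frames one at a time, each in a dense open set depending on the previous choices. By (T3),
\begin{equation}\label{drop}
\dim(E\cap uB)<\dim E\quad\text{for each subspace $E\neq0$ and generic $u\in G$.}
\end{equation}

Let $P=P_G(\chi)=Z\ltimes U_G(\chi)$ be the group of $g\in G$ for which $\lim_{t\to0}\chi(t)g\chi(t)^{-1}$ exists. It preserves $A$ and $B$, and acts on $B/A$ through $Z$. The set $U_G(\chi^{-1})P$ is open and dense in $G$ \cite[Proposition 2.1.8]{CGP}, hence so is its translate $PwP$.

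We always assume that $u_\eta^{-1}u_{\eta'}\in PwP$ for $\eta\neq\eta'$. If $u_{\eta'}=u_\eta pwp'$, then $u_\eta p$ carries $(A,B,A',B')$ to $(A_\eta,B_\eta,A_{\eta'},B_{\eta'})$. Consequently $A_\eta\cap B_{\eta'}=0$, both $\pi_\eta$ and $\pi_{\eta'}$ restrict to isomorphisms $B_\eta\cap B_{\eta'}\to M$, and for these restrictions
\begin{equation}\label{turn}
\pi_{\eta'}\pi_\eta^{-1}\in (wZ)|_M .
\end{equation}

Now let $e_1,\dots,e_r$, with $r\geq2$, be edges of $\cQ$ with a common origin. Write
\[
\pi_j=\pi_{e_j^-},\qquad U=\bigcap_{j}B_{e_j^-}.
\]
Each $\pi_j$ is injective on $U$. By \eqref{drop}, $\dim U\leq\max\{0,\dim W-r\}$ for generic frames. Order the half-edges of $\cQ$ so that $e_1^+<\dots<e_r^+$ come last. We say that $x\in U$ is \emph{blocked at $e_j$} if there are distinct $\eta,\eta'<e_j^+$ with
\begin{equation}\label{blocked}
\psi\pi_jx\in\pi_{e_j^+}\big(B_{e_j^+}\cap B_\eta\cap B_{\eta'}\big).
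\end{equation}

\begin{lemma}[Blocking]\label{blocking}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Fix the frames preceding $e_j^+$, and fix $0\neq x\in U$. For generic $u_{e_j^+}$, the vector $x$ is not blocked at $e_j$.
\item Let $E\subseteq U$ be a subspace of dimension at most $r-1$, depending constructibly on the frames $u_{e_j^-}$ only. For generic frames, no non-zero $x\in E$ is blocked at $r-1$ of the edges $e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y=\psi\pi_jx\neq0$. Condition \eqref{blocked} fails as soon as $u_{e_j^+}(\Bbbk y+A)$ meets $B_\eta\cap B_{\eta'}$ trivially. This is an open condition on $u_{e_j^+}$, so one example suffices. By \eqref{drop} there is $u\in wPwP$ with $y\notin uB$. Since $(\Bbbk y+A)\cap B'=\Bbbk y$, we have $(\Bbbk y+A)\cap B'\cap uB=0$. Take for $u_{e_j^+}$ an element of $G$ carrying $(B',uB)$ to $(B_\eta,B_{\eta'})$.

(ii) There are finitely many choices of the $r-1$ edges and of the pairs $\eta,\eta'$; fix one. Each condition \eqref{blocked} is then linear in $x$. Choose $u_{e_1^+},\dots,u_{e_r^+}$ in turn. By (i), each condition lowers the dimension of the space of solutions in $E$, until that space is zero.
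\end{proof}

\subsection{Ping-Pong on Graphs}

Choose elements $\gamma_\eta\in\Lambda$, and set
\begin{equation}\label{players}
u_{e^+}=\bar\gamma_{e^+},\qquad u_{e^-}=\bar\gamma_{e^-}w,\qquad g_e=\gamma_{e^+}\,c\,\gamma_{e^-}^{-1}.
\end{equation}
The $g_e$ are our players. A \emph{configuration} in $\P(W_n)$ is a finite connected graph which is not a cycle and has all degrees at least $2$, together with the following data. The graph is labelled by an immersion into $\cQ$, and each vertex is marked with a point of $\P(W_n)$. For each edge labelled $e$, the element $(g_e)_n$ must send the point at the origin to the point at the terminus. Given configurations for almost all $n$, each vertex $x$ of their ultraproduct determines a line $\bar x\subseteq\bar W$.

\begin{lemma}[Ping-Pong Lemma]\label{pingpong}
In an ultraproduct of configurations:
\begin{enumerate}[label=(\roman*)]
\item if a half-edge at $x$ is labelled $\eta$, then $\bar x\subseteq B_\eta$;
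\item if an edge from $x$ to $y$ is labelled $e$, then $\pi_{e^+}\bar y=\psi\pi_{e^-}\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use sup norms in a basis of $\cL$ adapted to its decomposition, and represent points by vectors of norm $1$. By (T1) there is $0\neq\epsilon\in\fm$ with $c^{\mp1}\cL_\pm\subseteq\epsilon^2\cL_\pm$. In the $n$-th configuration, say that a half-edge labelled $e^\mp$ at a vertex $x$ \emph{escapes} if the $\cL_\pm$-component of $\gamma_{e^\mp}^{-1}x$ has norm at least $|\epsilon_n|_n$.

Pass to the ultraproduct, and consider a half-edge labelled $\eta$ at $x$. If it does not escape, the relevant component lies in $\epsilon\cL$, so $\bar x\subseteq B_\eta$. If it escapes, then $c^{\pm1}$ moves this component out of $\cL$, while the two other components stay in $\cL$. Hence $\bar y\subseteq A_\zeta$, where $y$ is the other end of the edge and $\zeta$ is the label of its other half. Since $A_\zeta\cap B_{\zeta'}=0$ for $\zeta'\neq\zeta$, all other half-edges at $y$ escape.

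View an escaping half-edge as an arrow along its edge. For almost all $n$, the following holds in the $n$-th configuration: every non-backtracking continuation of an arrow is an arrow, and no two arrows have the same head (because $A_\zeta\cap A_{\zeta'}=0$). So each arrow has at least one successor and at most one predecessor. By finiteness it has exactly one of each. If there were an arrow, its successors would form a closed path through vertices of degree $2$, and the graph would be a cycle. Hence nothing escapes, which proves (i).

Each vertex has two half-edges, so by (i) both $\pi_{e^-}\bar x$ and $\pi_{e^+}\bar y$ are non-zero. The vectors $c\gamma_{e^-}^{-1}x$ and $\gamma_{e^+}^{-1}y$ are proportional, and their $\cL_0$-components lie in $\cL_0\setminus\fm\cL_0$. Reducing these components gives (ii).
\end{proof}

Call a half-edge of a configuration \emph{early} if its label is one of the two smallest present at its vertex. Every vertex carries exactly two early half-edges. Suppose that edges labelled $e_1,\dots,e_r$ all issue from $x$. By Lemma \ref{pingpong}, $\bar x\subseteq U$, and $\bar x$ is blocked at $e_j$ unless the terminal half of the corresponding edge is early.

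\subsection{Modules of Dimension at Most $2r-1$}

\begin{proposition}[Global Ping-Pong I]\label{even}
Let $r\geq2$ and $\dim W\leq2r-1$. Let $\cQ$ have two vertices $o,o'$, a loop $e_0$ at $o$, and edges $e_1,\dots,e_r$ from $o'$ to $o$. If the frames \eqref{players} are generic, then
\[
T_1=\{1,g_{e_0}\},\qquad T_2=\{g_{e_1},\dots,g_{e_r}\}
\]
satisfy \eqref{hall} on $\P(W_n)$ for almost all $n$.
\end{proposition}

\begin{proof}
Otherwise, for almost all $n$, choose $(Y_1,Y_2)$ violating \eqref{hall} with $|Y_1|+|Y_2|$ minimal, and put $Y=T_1Y_1\cup T_2Y_2$. Form the graph with vertex set $Y$ over $o$ and a disjoint copy of $Y_2$ over $o'$. It has an edge labelled $e_0$ from each $x\in Y_1$ to $g_{e_0}x$, and an edge labelled $e_j$ from each $x$ in the copy of $Y_2$ to $g_{e_j}x$, for $1\leq j\leq r$.

By minimality the graph is connected. It has no vertex of degree $1$: deleting the element of $Y_1$ or $Y_2$ responsible for such a vertex would give a smaller violation. It has $|Y_1|+r|Y_2|>|Y|+|Y_2|$ edges, so it is not a cycle. Thus it is a configuration.

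There are $2|Y|$ early half-edges over $o$, and $2|Y_1|$ of them belong to edges labelled $e_0$. Fewer than $2|Y_2|$ remain. So for some $x\in Y_2$, at most one of the $r$ edges from $x$ has an early terminal half. In the ultraproduct, $\bar x$ is a line in $U$ which is blocked at $r-1$ edges. As $\dim U\leq r-1$, this contradicts Lemma \ref{blocking}(ii).
\end{proof}

\subsection{Modules of Dimension $2r$}\label{sec:odd}

Proposition \ref{even} alone leads to $\lceil d/2\rceil+3$ pieces. The next result saves one piece for odd $d\geq7$.

\begin{proposition}[Global Ping-Pong II]\label{odd}
Let $r\geq4$ and $\dim W\leq2r$. Let $\cQ$ have one vertex and loops $e_1,\dots,e_r$, and write $a_j=g_{e_j}$. If the frames \eqref{players} are generic, then
\[
T_1=\{1,a_1,a_2\},\qquad T_2=\{1,a_3,\dots,a_r\}
\]
satisfy \eqref{hall} on $\P(W_n)$ for almost all $n$.
\end{proposition}

\begin{proof}
Now $\dim U\leq r$. Let $U^\circ$ be the largest subspace of $U$ whose image under $\pi_j$ is a $Z$-submodule. By \eqref{turn} it does not depend on $j$. Put $W^\circ=\bar V+U^\circ$.

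By (T4), $\chi$ acts trivially on $\bar W/\bar V$, and so do the groups $U_G(\chi^{\pm1})$. Hence $Z$ and $G$ have the same image in $\GL(\bar W/\bar V)$. Since $\pi_1x\equiv u_{e_1^-}^{-1}x$ modulo $\bar V$, it follows that $W^\circ=\bar V+\pi_1(U^\circ)$ is a $G$-submodule.

\begin{claim}\label{c1}
For generic frames, $U^\circ\cap\bar V=0$. If moreover $U^\circ\neq0$, then either $\dim(U\cap W^\circ)\leq r-1$, or $G$ acts on $\bar W/\bar V$ by scalars.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $T\subseteq Z$ be a maximal torus of $G$. We first bound its weight multiplicities in $\bar V$, on which $G$ acts through a reductive group. Suppose that a weight $\beta$ has multiplicity $m\geq2$. No non-zero vector of $\bar V_\beta$ is fixed by all simple root groups. So $\bar V_\beta$ embeds in the sum of the spaces $\bar V_{\beta+i\alpha}$, with $\alpha$ simple and $i\geq1$. The highest weight $\lambda$ does not occur in this sum, because $\lambda-i\alpha$ has multiplicity at most $1$. The same applies below $\beta$, so $\dim\bar V\geq3m+2$. As $r\geq4$, all multiplicities in $\bar V$ are at most $r-2$, and at most $r-3$ if $\bar V\neq\bar W$.

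Any fixed subspace of $M$ of dimension at most $r-2$ meets $\pi_1(U)$ trivially for generic frames. Indeed, lift it to $B_{e_1^-}\cap B_{e_2^-}$ and apply \eqref{drop} to the frames of $e_3^-,\dots,e_r^-$. Applying this to the weight spaces of $M\cap\bar V$, we find that the $T$-invariant space $\pi_1(U^\circ)\cap\bar V$ is zero. So $U^\circ\cap\bar V=0$.

Assume $U^\circ\neq0$, so that $\bar V\neq\bar W$. Fix a $T$-eigenline of $\bar W/\bar V$, of weight $\beta$. Its preimage in $M_\beta$ has dimension at most $r-2$, so it meets $\pi_1(U^\circ)$ trivially. Hence $W^\circ\neq\bar W$.

It remains to treat the case where, for generic frames, $\dim U=r$ and $U\subseteq W^\circ$. Then $\dim W=2r$, and $\dim(U\cap\bar V)\leq\max\{0,\dim\bar V-r\}$ by \eqref{drop}. If $\dim\bar V\geq r$, then $U+\bar V=\bar W$, which is impossible. Therefore $U\cap\bar V=0$, and $U=U^\circ$. Moreover $r=\dim U\leq2r-2\dim A-(r-2)$, so $B$ is the kernel of a linear form $f$ and $\dim M=2r-2$.

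Fix generic frames at $e_1^-$ and $e_2^-$. For $u\in G$ define $f_u\in M^*$ by $f_u(\pi_1x)=f(u^{-1}x)$, where $x\in B_{e_1^-}\cap B_{e_2^-}$. The $f_u$ span $M^*$ by (T3), so $2r-5$ generic ones are independent. The span of $r-2$ generic ones is the annihilator of $\pi_1(U)$, and so is $Z$-invariant. Intersecting two such spans with exactly one $u$ in common, we see that a generic $f_u$ is an eigenvector of $Z$. As $G$ is irreducible, all $f_u$ lie in one eigenspace. Thus $Z$ acts on $M$ by scalars, and $G$ acts on $\bar W/\bar V$ by scalars.
\end{proof}

For $i\neq j$ let $\theta_{ij}=\psi^{-1}\pi_{e_i^+}\pi_{e_j^+}^{-1}\psi$, with the middle factor as in \eqref{turn}. We say that $x\in U$ \emph{collides at $e_j$ with $e_i$} if $\theta_{ij}\pi_jx\in\pi_i(U)$.

\begin{claim}\label{c2}
For generic frames and every ordering of the edges, the following holds. If at each $e_j$ the vector $x\in U$ is blocked or collides with an earlier edge, then $x\in U^\circ$.
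\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]\renewcommand{\qedsymbol}{$\blacksquare$}
Fix one of the possible linear conditions at each edge, and choose the frames $u_{e_j^+}$ in the given order. As $\dim U\leq r$, it suffices to show that each condition lowers the dimension of the solution space, as long as this space is not contained in $U^\circ$. For blocking, this is Lemma \ref{blocking}(i).

Collision of a given $x$ at $e_j$ with $e_i$ is a closed condition on $u_{e_j^+}\in u_{e_i^+}PwP$. Suppose that it always holds. Replacing $u_{e_j^+}$ by $u_{e_j^+}z$, with $z\in Z$, replaces $\pi_{e_j^+}^{-1}$ by $\pi_{e_j^+}^{-1}z$. Let $E$ be the $Z$-submodule generated by $\pi_jx$. By (T4), $\psi$ acts on $Z$-submodules as $w$ does, so $\psi E$ is the $Z$-submodule generated by $\psi\pi_jx$. It follows that $\theta_{ij}E\subseteq\pi_i(U)$. By \eqref{turn}, $\theta_{ij}E=wE=\pi_i\pi_j^{-1}E$. Hence $E\subseteq\pi_j(U)$, and $x\in U^\circ$.
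\end{proof}

Suppose now that \eqref{hall} fails for almost all $n$, and take minimal violations $(Y_1,Y_2)$. Let $Y=T_1Y_1\cup T_2Y_2$. Draw an edge labelled $e_j$ from $x$ to $a_jx$ whenever $x\in Y_1$ and $j\leq2$, or $x\in Y_2$ and $j\geq3$. As before, minimality makes this graph a configuration. Put $Y_0=Y_1\cap Y_2$ and $Y'=Y\setminus(Y_1\cup Y_2)$. The violation reads
\begin{equation}\label{deficit}
|Y'|<|Y_0|.
\end{equation}

Fix an ordering of the edges of $\cQ$. There is $x\in Y_0$ such that, for every $j$, either $a_jx\in Y_1\cup Y_2$, or $a_jx\in a_iY_0$ for some earlier $e_i$. Otherwise, choosing for each $x$ an index $j$ with neither property, we would get an injection $x\mapsto a_jx$ from $Y_0$ to $Y'$. Pass to the ultraproduct and apply Lemma \ref{pingpong}. In the first case $\bar x$ is blocked at $e_j$ by two initial half-edges, and in the second it collides with $e_i$. By Claim \ref{c2}, $\bar x\subseteq U^\circ$.

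Do this for each $j$, with an ordering that starts at $e_j$. We obtain vertices $x_1,\dots,x_r$ such that $\bar x_j\subseteq U^\circ$ and $\bar x_j$ is blocked at $e_j$ by two initial half-edges.

By Claim \ref{c1}, $\bar x_1\not\subseteq\bar V$. As the graphs are connected, every vertex has the form $y=\gamma x_1$ with $\gamma\in\Lambda_*$. By (T5), $\gamma$ is an automorphism of $\cL/(\cL\cap V)$, and its reduction preserves all $G$-submodules of $\bar W/\bar V$. Represent $x_1$ by a vector of $\cL\setminus\fm\cL$. Any multiple $s\gamma x_1$ lying in $\cL$ then has $s\in\cO$. It follows that $\bar y$ lies in the $G$-submodule generated by $\bar V$ and $\bar x_1$. We conclude with the two cases of Claim \ref{c1}.

If $G$ acts on $\bar W/\bar V$ by scalars, then $\bar x_j\subseteq(\bar V+\bar x_1)\cap U^\circ=\bar x_1$ for all $j$. So $\bar x_1$ is blocked at all $r$ edges. Since $\dim U\leq r$, this is impossible for generic frames, by $r$ applications of Lemma \ref{blocking}(i).

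Otherwise $\dim(U\cap W^\circ)\leq r-1$. Every vertex of $Y_1\cup Y_2$ has two initial half-edges, so all early terminal half-edges lie at vertices of $Y'$. By \eqref{deficit} there are fewer than $2|Y_0|$ of them. Hence some $y\in Y_0$ has $\bar y$ blocked at $r-1$ edges. But $\bar y\subseteq U\cap W^\circ$, contradicting Lemma \ref{blocking}(ii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

In Theorem \ref{main}, (iii)$\Rightarrow$(i) is clear, and (i)$\Rightarrow$(ii) holds because virtually solvable groups are amenable. Suppose that, for some $d$, no $N$ makes (ii) imply (iii). Then there are $K_n$, $S_n$, $\Gamma_n=\la S_n\ra$ and $X_n$ satisfying (ii), such that
\begin{equation}\label{counter}
X_n\text{ is not }(S_n^{n^3},p(d))\text{-paradoxical.}
\end{equation}
For each $n$, finitely many orbits witness \eqref{counter}. We may therefore take $K_n$ countable and algebraically closed. Let $\Gamma_b\leq\GL(d+1,K_*)$ be the group of sequences $(\gamma_n)$ of bounded word length with respect to $S_n$.

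\subsection{Reduction to a Perfect Group}

\begin{lemma}\label{perfect}
There is a finitely generated $\Lambda^0\leq\Gamma_b$ with connected perfect Zariski closure such that $R(\Lambda^0_n)=R(\Gamma_n)$ for almost all $n$.
\end{lemma}

\begin{proof}
For a finitely generated $\Delta\leq\Gamma_b$, let $R_\Delta$ be the ultraproduct of the spaces $R(\Delta_n)$. It shrinks as $\Delta$ grows. Choose $\Delta$ with $R_\Delta$ of least dimension. Adding an element to $\Delta$ does not change $R_\Delta$, so $R_\Delta$ is $\Gamma_b$-invariant. Thus $R(\Delta_n)$ is a $\Gamma_n$-module for almost all $n$. If it were not small for $\Gamma_n$, Theorem \ref{tits} would give two elements of $\Gamma_b$ acting on it as free generators for almost all $n$, and adding them would shrink $R_\Delta$. Hence $R(\Delta_n)=R(\Gamma_n)$.

Let $\bG$ be the last term of the derived series of the identity component of the Zariski closure of $\Delta$, and let $\Delta'=\Delta\cap\bG$. Then $\Delta'$ is dense in $\bG$ and normal in $\Delta$, and $\Delta/\Delta'$ is virtually solvable. Among the spaces $R_\Theta$, for $\Theta\leq\Delta'$ finitely generated, there is a smallest one, and it is $\Delta$-invariant. If its components were not small for $\Delta_n$, Theorem \ref{tits} would give $a,b\in\Delta$ acting on them as free generators for almost all $n$. Two non-commuting words in $a,b$ lie in $\Delta'$, and adding them to $\Theta$ would shrink $R_\Theta$. So $R_\Theta=R_\Delta$ for some $\Theta$.

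It remains to enlarge $\Theta$ to a dense subgroup of $\bG$. Let $\bH$ be the largest of the identity components of the closures of finitely generated subgroups of $\Delta'$. It is normalized by $\Delta$, and every element of $\Delta'$ has finite order modulo $\bH$. The group $\Delta/(\Delta\cap\bH)$ is finitely generated and linear, so its torsion elements have bounded order. The connected group $\bG/\bH$ therefore has finite exponent, and so is unipotent. Being perfect, it is trivial.
\end{proof}

Build a filtration $R(\Gamma_n)=F_{0,n}\subset F_{1,n}\subset\dots\subset F_{\ell,n}=K_n^{d+1}$ by $\Lambda^0_n$-submodules as follows. Given $F_{i-1,n}$, choose a simple submodule $V_{i,n}$ of $K_n^{d+1}/F_{i-1,n}$. Let $F_{i,n}$ be the preimage of the largest small submodule of the quotient by $V_{i,n}$. Put $W_{i,n}=F_{i,n}/F_{i-1,n}$. Then $W_{i,n}/V_{i,n}$ is small, while $W_{i,n}$ has no non-zero small submodule. Hence $V_{i,n}$ is not small, and it lies in every non-zero submodule of $W_{i,n}$.

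We may assume that $\ell$ and all dimensions are independent of $n$. Let $W_i$ and $V_i$ be the ultraproducts. Since its Zariski closure is perfect, $\Lambda^0$ has determinant $1$ on every subquotient.

\begin{lemma}\label{tame}
For almost all $n$, all eigenvalues of elements of $\Lambda^0_n$ on $W_{i,n}/V_{i,n}$ are roots of unity. If almost all $K_n$ have characteristic $0$, then $\Lambda^0$ acts trivially on $W_i/V_i$.
\end{lemma}

\begin{proof}
Let $E$ be a composition factor of $W_i/V_i$. The action on $E_n$ is primitive for almost all $n$. Indeed, systems of imprimitivity would pass to $E$, whereas finite index subgroups of $\Lambda^0$ act irreducibly on $E$ by connectedness. The closure of the image of $\Lambda^0_n$ in $\SL(E_n)$ has solvable identity component. By the Lie--Kolchin theorem and primitivity, this component consists of scalars. So the image is finite.

In characteristic $0$, Jordan's theorem gives a normal abelian subgroup of bounded index in this image, again consisting of scalars. The image thus has bounded order, and $\Lambda^0$ acts trivially on $E$ by connectedness. So the closure of $\Lambda^0$ acts on $W_i/V_i$ through a unipotent perfect group, which is trivial.
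\end{proof}

\subsection{Choice of Absolute Values}

Fix $i$, and write $V=V_i$ and $e=\dim V$. Let $k=k_i$ be the algebraic closure in $K_*$ of the field generated by the traces of $\Lambda^0$ on $V$. By Burnside's theorem we may fix a basis of $V$ in which $\Lambda^0$ acts through $\SL(e,k)$.

\begin{lemma}\label{place}
There are absolute values on the $K_n$ such that $0<|x|_{(0)}<\infty$ for all $x\in k^\times$, and some element of $\Lambda^0$ has an eigenvalue $\lambda$ on $V$ with $|\lambda|_{(0)}>1$.
\end{lemma}

\begin{proof}
Let $\Sigma\ni1$ be a finite symmetric generating set of the image of $\Lambda^0$ in $\SL(V)$, and fix $n$. There are two cases.

If all traces of $\la\Sigma_n\ra$ are algebraic over the prime field, then $\Sigma_n$ is conjugate into $\SL(e,F)$ for a finite extension $F$ of the prime field. As $V_n$ is not small, $F$ is a number field.

Otherwise some trace $t$ is transcendental. Completing $t$ to a transcendence basis, we find an algebraically closed $k'\subset K_n$ with $t\notin k'$ and $K_n$ algebraic over $k'(t)$. The entries of $\Sigma_n$ lie in a finite extension $F$ of $k'(t)$. We use the places of $F$ which are trivial on $k'$, with $|x|_v=\exp(-\operatorname{ord}_vx)$ and $m_v=1$.

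In both cases the product formula holds. Let $R_v=R_v(\Sigma_n)\geq1$ and $\hat h=\sum_vm_v\log R_v$. In the first case $\hat h>\epsilon_0$ by Theorem \ref{gap}. In the second, $\hat h>0$ because $t$ has a pole. Let $\delta_v$ be $1$ if $v$ is archimedean and $0$ otherwise. In both cases $\sum_vm_v\delta_v\leq\hat h/\epsilon_0$.

List as $f_1=2,f_2,\dots$ all integer polynomials in the traces of words in $\Sigma$. The eigenvalues of a word of length $m$ have absolute value at most $R_v^m$. Hence $\log^+|f_{j,n}|_v\leq C_j'(\log R_v+\delta_v)$, with $C'_j$ independent of $n$ and $v$. By the product formula, there are constants $C_j$ independent of $n$ such that
\[
\sum_vm_v\big|\log|f_{j,n}|_v\big|\leq C_j\hat h\qquad\text{whenever }f_{j,n}\neq0.
\]
Multiply by $2^{-j-1}C_j^{-1}$ and sum over $j$. Comparing with $\hat h=\sum_v m_v\log R_v$, we find a place $v$ with $R_v>1$ and
\[
\big|\log|f_{j,n}|_v\big|\leq2^{j+1}C_j\log R_v\qquad\text{whenever }f_{j,n}\neq0 .
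\]
Extend $v$ to the countable field $K_n$. Put $|\cdot|_n=|\cdot|_v^{\kappa/\log R_v}$, where $\kappa=(\log2)/(4C_1)$. If $v$ is archimedean, the case $j=1$ shows that the exponent is at most $1$, so this is an absolute value.

Now $0<|x|_{(0)}<\infty$ for every non-zero $x$ in the ring generated by the traces. The same follows for its fraction field, and then for $k$.

Suppose that all eigenvalues satisfied $|\lambda|_{(0)}\leq1$. Then the traces would be bounded for $|\cdot|_{(0)}$. By Burnside's theorem, the entries of $\gamma$ are fixed $k$-linear combinations of finitely many traces $\tr(\gamma\gamma_l)$, so $\la\Sigma\ra$ would be bounded. But $\Sigma_n$ has joint spectral radius $\exp\kappa$ for $|\cdot|_n$. So for every $m$, the set $\Sigma^m$ contains an element of operator norm at least $\exp(\kappa m)$, a contradiction.
\end{proof}

We fix such absolute values for each $i$. The objects $|\cdot|_{(j)}$, $\cO$ and $\Bbbk$ depend on $i$. Since $k_i$ embeds in $\Bbbk$, all these residue fields have the characteristic of $K_*$. We call $|x|_{(1)}$ the \emph{modulus} of $x$, and we write $\|\cdot\|_i$ for the largest modulus of an entry of a matrix. Elements of $k_i^\times$ have modulus $1$.

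\subsection{An Element with Symmetric Spectrum}

Let $\bG_i$ be the closure of the image of $\Lambda^0$ in $\SL(e,k_i)$, a connected semisimple group. Fix a finite set $\mathcal R_i$ of irreducible representations of $\bG_i$ over $k_i$, containing $V_i$, whose highest weights span the real weight space.

Let $\Lambda^\sharp\leq\Lambda^0_*$ be the group of sequences of word length $O(n)$ in the generators of $\Lambda^0_n$. It acts on $V_i$ through $\bG_i(K_*)$, and $\|\rho(g)\|_i<\infty$ for $g\in\Lambda^\sharp$ and $\rho\in\mathcal R_i$. Words of the shape used below are a familiar way to make an element and its inverse contract together; see \cite{Tits,BG03}.

\begin{lemma}\label{symmetric}
There is $h\in\Lambda^\sharp$ such that, for all $i$ and $\rho\in\mathcal R_i$, the largest modulus of an eigenvalue is the same for $\rho(h)$ and $\rho(h^{-1})$, and exceeds $1$ when $\rho=V_i$.
\end{lemma}

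\begin{proof}
We first find $g\in\Lambda^\sharp$ with $\|g|_{V_i}\|_i>1$ for all $i$. These norms are at least $1$, as determinants are $1$. Suppose that $g$ works for all $i<j$ but has norm $1$ on $V_j$. Then $g^{-1}$ also has norm $1$ on $V_j$. Let $\gamma$ be the element given by Lemma \ref{place} for $V_j$, and replace $g$ by $(g_n\gamma_n^{\lfloor\delta n\rfloor})_n$, with $\delta>0$. The norm on $V_j$ now exceeds $1$. The other norms change by a factor $\exp O(\delta)$, so a small $\delta$ completes the induction.

Let $h=vgug^{-1}$, with $u,v\in\Lambda^0$ to be chosen. For $\rho\in\mathcal R_i$, the entries and eigenvalues of $\rho(h^{\pm1})$ have modulus at most
\[
L_\rho=\|\rho(g)\|_i\,\|\rho(g^{-1})\|_i .
\]
Divide each of $\rho(g)$ and $\rho(g^{-1})$ by an entry of largest modulus, and reduce modulo the elements of modulus less than $1$. We obtain non-zero matrices $D,D'$ over an extension of $k_i$. By Burnside's theorem, $\tr(\rho(v)D\rho(u)D')$ does not vanish identically on $\Lambda^0\times\Lambda^0$. Where it is non-zero, $\tr\rho(h)$ has modulus $L_\rho$, and so does some eigenvalue. The same holds for $h^{-1}$, with $u^{-1},v^{-1}$ in place of $u,v$.

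Expanding in a $k_i$-basis of the extension, we see that these are finitely many non-empty Zariski open conditions on $(u,v)$. They can be met simultaneously, because the closure of $\Lambda^0$ is connected.
\end{proof}

\subsection{Construction of the Tables}

\begin{proposition}\label{tables}
There are a finitely generated $\Lambda\leq\Lambda^\sharp$, an element $c\in\Lambda_*$ of $S_n$-length $O(n^2)$, and a table for $(\Lambda,c)$ on each $(W_i,V_i)$. Moreover, for any finite graph $\cQ$, the $\gamma_\eta\in\Lambda$ can be chosen so that the frames \eqref{players} lie in prescribed dense open sets for all $i$ at once.
\end{proposition}

\begin{proof}
Let $\Lambda^1=\la\Lambda^0,h\ra$. We drop the index $i$ when it is fixed. All eigenvalues of elements of $\Lambda^1$ on $W$ have finite non-zero modulus, so they are units of $\cO$. Those on $W/V$ have modulus $1$, by Lemma \ref{tame}.

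\smallskip\noindent\emph{The lattice.}
Let $\lambda$ be an eigenvalue of $h$ on $V$ of modulus greater than $1$, and let $f\neq0$ be a linear form on $W$ with $f\circ h=\lambda f$. As $\lambda$ is not an eigenvalue on $W/V$, we have $f|_V\neq0$. Every non-zero $\Lambda^0$-submodule of $W$ contains $V$, so the forms $f\circ\gamma$, $\gamma\in\Lambda^1$, span $W^*$. By Theorem \ref{shirshov} their $\cO$-span is finitely generated, hence a lattice. Let $\cL\subset W$ be the dual lattice. It is $\Lambda^1$-invariant, and the reductions of the forms $f\circ\gamma$ span $\bar W^*$.

The lattice $\cL\cap V$ is invariant under $\cO[\Lambda^0]$, which acts on $V$ as the full matrix algebra over $\cO$. So $\cL\cap V$ is a scalar multiple of $\cO^e$. Consequently $\Lambda^1$ acts on $\bar V$ through a dense subgroup of $\bG_i(\Bbbk)$.

Two eigenvalues of $h$ with different moduli differ by a unit of $\cO$. Hence $\cL=\cL_+\oplus\cL_0\oplus\cL_-$, where the summands are $h$-invariant and carry the eigenvalues of modulus $>1$, $=1$ and $<1$. Their reductions $A,M,A'$ satisfy $A\oplus A'\subseteq\bar V$, and $A,A'\neq0$. Since $f$ vanishes on $\cL_0$,
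\begin{equation}\label{noneutral}
M\text{ contains no non-zero $\Lambda^1$-submodule of }\bar W .
\end{equation}

\smallskip\noindent\emph{The group $\Lambda$ and the element $c$.}
Embed the $\ell$ residue fields in one algebraically closed field. Let $\Lambda$ be the preimage in $\Lambda^1$ of the identity component of the closure of its image in $\prod_i\GL(\bar W_i)$. This is a normal subgroup of finite index, so it is finitely generated. Connectedness gives the last assertion of the proposition. The closure $G$ of its image in $\GL(\bar W)$ is connected and maps onto $\bG_i(\Bbbk)$, so $\bar V$ is a simple $G$-module. Replace $h$ by a positive power lying in $\Lambda$, keeping $\Lambda^1$ and $\cL$ unchanged, and put $c=(h_n^{\,n})_n$.

\smallskip\noindent\emph{Condition (T1).}
If a matrix $D$ has eigenvalues $\lambda_1,\dots,\lambda_m$, then Newton interpolation and the Cayley--Hamilton theorem give
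\[
D^n=\sum_{j=0}^{m-1}H_{n-j}(\lambda_1,\dots,\lambda_{j+1})\,(D-\lambda_1)\cdots(D-\lambda_j).
\]
Here $H_{n-j}$ is the complete symmetric polynomial of degree $n-j$, a sum of at most $(n+1)^m$ monomials. In the ultraproduct, each coefficient $H$ satisfies $|H|_{(2)}\leq\max_l|\lambda_l|_{(1)}$. Apply this to the restrictions of $h^{\pm1}$ to the three summands. We obtain (T1), and we see that $\phi$ is a polynomial in $\bar h|_M$.

\smallskip\noindent\emph{Conditions (T2) and (T4).}
Elements of $\fm$ have modulus $0$, so the modulus is defined on $\Bbbk$. Let $T$ be a maximal torus of $G$ containing the semisimple part $\bar h_s$ of $\bar h$. Define a real cocharacter $\mu$ of $T$ by
\[
\la\alpha,\mu\ra=\log|\alpha(\bar h_s)|_{(1)} .
\]
Let $\mu'$ be its image in $\bG_i$. In an irreducible representation of $\bG_i$, the logarithm of the largest modulus of an eigenvalue of $\bar h$ is the value of the highest weight on the dominant conjugate of $\mu'$. By Lemma \ref{symmetric}, $\mu'$ and $-\mu'$ are therefore conjugate under the Weyl group.

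The Weyl group of $G$ maps onto that of $\bG_i$ \cite[\S24.1]{Humphreys}. So some $w\in N_G(T)$ sends $\mu'$ to $-\mu'$. The weights of $\bar W/\bar V$ are permuted by $w$ and vanish on $\mu$. Hence all weights of $\bar W$ vanish on $w\mu+\mu$, that is, $w\mu=-\mu$.

Consider the rational subspace of the $(-1)$-eigenspace of $w$ cut out by those weights of $\bar W$, and differences of weights, which vanish on $\mu$. Let $\chi$ be a cocharacter which is a positive multiple of a rational point of this subspace close to $\mu$. Every weight of $\bar W$ has the same sign on $\chi$ as on $\mu$, which gives (T2). Also $\chi$ is scalar on each eigenspace of $\bar h_s$, so $\bar h\in Z$. As $\phi$ is a polynomial in $\bar h|_M$, (T4) follows.

\smallskip\noindent\emph{Condition (T3).}
Suppose that $E\subseteq B$ is a simple $G$-submodule. Then $E\neq\bar V$, because $A'\subseteq\bar V$. For $\gamma\in\Lambda^1$, the space $\bar\gamma E$ is again a simple $G$-submodule other than $\bar V$. It embeds in $\bar W/\bar V$, where $\chi$ acts trivially, so it lies in $M$. The sum of these spaces contradicts \eqref{noneutral}.

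\smallskip\noindent\emph{Condition (T5).}
If almost all $K_n$ have characteristic $0$, the action on $W/V$ is trivial by Lemma \ref{tame}. Otherwise, let $\F_n$ be the algebraic closure of the finite prime field of $K_n$. The ultraproduct $\F$ of the $\F_n$ is contained in $\cO$. By Lemma \ref{tame} and Theorem \ref{shirshov}, the $\F$-span of $\Lambda$ acting on $W/V$ is spanned by the words of length at most $m$ in the generators of $\Lambda$, for some $m$. So for almost all $n$, the words of length $m+1$ act on $W_n/V_n$ as $\F_n$-linear combinations of these words. By induction on the length, so do all elements of $\Lambda_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $r=p(d)-2$. If $d$ is even or $d\in\{1,3,5\}$, then $r\geq2$ and $d+1\leq2r-1$, and we use Proposition \ref{even}. Otherwise $r\geq4$ and $d+1=2r$, and we use Proposition \ref{odd}.

By Proposition \ref{tables}, one choice of the $\gamma_\eta$ serves for all $i$. We obtain families $T_1,T_2$ with $p(d)$ members in total, of $S_n$-length $O(n^2)$, which satisfy \eqref{hall} on every $\P(W_{i,n})$ for almost all $n$.

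The projection $\P(F_{i,n})\setminus\P(F_{i-1,n})\to\P(W_{i,n})$ is $\Lambda^0_n$-equivariant. So \eqref{hall} holds on the complement of $\P(R(\Gamma_n))$, and in particular on $X_n$. This contradicts \eqref{counter} for large $n$.\qed

\section{The Number of Pieces}\label{sec:sharp}

\subsection{Proof of Theorem \ref{sharp}}

Let $\Gamma\leq\SL(d+1,\Z)$ be the finitely generated group of matrices
\[
\begin{pmatrix}g&\tau\\0&I_{d-1}\end{pmatrix},\qquad g\in\SL(2,\Z),\quad \tau\in\Z^{2\times(d-1)}.
\]
Choose real numbers $\alpha_3,\dots,\alpha_{d+1}$ which are linearly independent over $\Q$. Then $\Gamma$ acts affinely on the hyperplane
\[
X=\Big\{x\in\R^{d+1}:\sum_{i\geq3}\alpha_ix_i=1\Big\}\cong\R^d .
\]
The span of every orbit contains $\R^2\times\{0\}$, on which $\Gamma$ acts as $\SL(2,\Z)$. By Theorem \ref{main}, the action is non-amenable.

Let $H\leq\Gamma$ be generated by at most $\lfloor d/2\rfloor$ elements. For each $\gamma\in\Gamma$, the matrix $\gamma-1$ has rank at most $2$. So $H$ fixes a non-zero vector $x\in\Q^{d+1}$. If $x\in\Q^2\times\{0\}$, then $H$ is solvable. Otherwise $\sum_{i\geq3}\alpha_ix_i\neq0$, and $H$ fixes a point of $X$. In both cases the action of $H$ on $X$ is amenable.

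A paradoxical decomposition with $p$ pieces can be normalized so that $1$ belongs to both $T_1$ and $T_2$. It then uses only a subgroup generated by $p-2$ elements. Hence $p-2>\lfloor d/2\rfloor$.\qed

\subsection{The Two Remaining Dimensions}

The proof of Proposition \ref{odd} needs both $T_1$ and $T_2$ to have at least three members, so it does not reach decompositions with four or five pieces. This leaves the following question open.

\begin{problem}
Does Theorem \ref{main} hold with four pieces when $d=3$, and with five pieces when $d=5$?
\end{problem}

\end{document}
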